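# The impenetrable electron gas as the scaling limit of one-dimensional lattice electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göhmann and Korepin argued by power counting that one-dimensional electrons with short-range repulsion behave, at low density and low temperature, like the impenetrable electron gas. We prove this for general finite-range lattice models, in infinite volume and in real time. All multi-time correlation functions of smeared fields converge in the scaling limit. The hole Green function converges pointwise to the Fredholm determinant representation of Izergin and Pronko. The scaled chemical potential and magnetic field are arbitrary, and the lattice model need not be integrable. Our repulsion condition is optimal except for models exactly at a binding threshold. For the extended Hubbard model it is explicit, and it is strictly stronger than the condition suggested by power counting.

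## 1. Correlation functions at low density

A one-dimensional electron system near the bottom of its band has two well-separated length scales: the range of the interaction and the thermal wavelength. A slow electron is almost totally reflected by a repulsive obstacle. One therefore expects the electrons to keep their order along the line, and their thermal correlation functions to lose all memory of the interaction.

This idea was put forward by Göhmann and Korepin [1] and developed in [2]. The arguments given there are the low-temperature thermodynamics of the Hubbard model and a count of powers of the lattice spacing. They single out the impenetrable electron gas as the universal model.

Much is known about that model. Izergin and Pronko expressed its Green functions through Fredholm determinants [3]. Their asymptotics were obtained in the gas phase in [4] and in the spin-incoherent regime in [5] (see also [6, 7]). Rigorous asymptotic formulae with explicit amplitudes have appeared recently [8, 9].

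These results take the impenetrable model as their starting point. The closest rigorous work known to us on the passage from a general interaction to this model is that of Agerskov, Reuvers and Solovej [10], which treats the ground state energy of dilute continuum gases. We know of no corresponding theorem for time-dependent thermal correlation functions.

Here we prove such a theorem. There are two obstacles. The scaled coupling diverges, so there is no expansion in the interaction. The scaled Lieb-Robinson velocity also diverges, so the usual reduction to a finite volume is unavailable. Sections 2 to 4 state the result and show that its hypothesis is sharp. The remaining sections contain the proof.

## 2. Scaling

Consider electrons with spin $\alpha=\uparrow,\downarrow$ on a ring of $L$ sites,

$$H=\sum_{j,l,\alpha}\varepsilon_{j-l}\,c^+_{j\alpha}c_{l\alpha}+\sum_jV_j. \tag{1}$$

The hopping has range at most $r$. The dispersion $\varepsilon(k)=\sum_m\varepsilon_me^{-ikm}$ is positive for $0<|k|\le\pi$, and $\varepsilon(k)=k^2+O(k^3)$.

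The $V_j$ are translates of a hermitian, number-conserving operator on the sites $j,\dots,j+r$, made of normal-ordered terms with at least four fields. Equivalently, $V_j=\Pi_jV_j\Pi_j$, where $\Pi_j$ projects onto states with at least two electrons on these sites. Correlated hopping, exchange and many-body terms are allowed. Neither parity nor spin conservation is assumed.

Set

$$H_{\rm kin}=\sum_{j,\alpha}(c_{j+1,\alpha}-c_{j\alpha})^+(c_{j+1,\alpha}-c_{j\alpha}),\qquad H_{\rm ref}=H_{\rm kin}+\sum_jn_{j\uparrow}n_{j\downarrow}.$$

We call the model *repulsive* if, for some $\kappa>0$,

$$H\ge\kappa H_{\rm ref} \tag{2}$$

on all states of finitely many electrons on the infinite chain. This holds whenever $V_j\ge Un_{j\uparrow}n_{j\downarrow}$ with $U>0$, but it also allows attractive terms. It is equivalent to

$$H\ge\kappa'\sum_j\Pi_j\quad\text{for some }\kappa'>0. \tag{3}$$

Indeed, the part of $H_{\rm ref}$ on $r+1$ adjacent sites vanishes only on states with at most one electron, so

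$$\Pi_j\le C\,H_{\rm ref}\big|_{j,\dots,j+r}. \tag{4}$$

Thus (2) implies (3). Conversely, a convex combination of (3) and the obvious bound $H\ge cH_{\rm kin}-C\sum_j\Pi_j$ gives (2).

Closing a chain into a ring changes only boundedly many terms. On the ring we therefore have

$$H\ge\kappa H_{\rm ref}-b, \tag{5}$$

with $b$ independent of $L$.

We use the scaling of [1, 2], with the scaled temperature as the unit of energy. The lattice spacing is $\Delta$ and the lattice temperature is $\Delta^2$. With $\mu_\uparrow=\mu-B$ and $\mu_\downarrow=\mu+B$, put

$$K=\Delta^{-2}H-\sum_\alpha\mu_\alpha N_\alpha,\qquad\rho=e^{-K}/Z,\qquad X(t)=e^{itK}Xe^{-itK}.$$

The *scaling limit* is $\Delta\to0$, $L\Delta^3\to\infty$, at fixed $\mu$ and $B$. It includes the case in which the thermodynamic limit is taken first.

We identify site $j$ with the cell $[j\Delta,(j+1)\Delta)$, and lattice wave functions with step functions. A *local operator* is a bounded operator in the von Neumann algebra of the continuum fields $\Psi_\alpha$ in a bounded interval. On the lattice it is understood to be compressed to the step functions. For example, $\Psi^+_\alpha(f)$ becomes $\Delta^{-1/2}\sum_j\big(\int_{{\rm cell}\,j}f\big)c^+_{j\alpha}$.

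## 3. Universality

For an interval $I$, let $Q_I$ be the quadratic form $\sum_i\|\partial_i\phi\|^2$ on electron wave functions in $H^1(I^N)$ that vanish when two coordinates coincide. We use the same symbol for the associated operator. The impenetrable gas in $I$ has the Hamiltonian $K_I=Q_I-\sum_\alpha\mu_\alpha N_\alpha$ and the Gibbs state $\sigma_I$. Its thermodynamic limit is taken along $\Lambda=[-\ell,\ell]$, $\ell\to\infty$.

We need the notation

$$e^\beta=e^{\mu_\uparrow}+e^{\mu_\downarrow},\qquad p_\alpha=e^{\mu_\alpha-\beta},\qquad\vartheta(k)=\frac1{1+e^{k^2-\beta}},\qquad F(\eta)=\sum_{m\in\mathbb Z}p_\alpha^{|m|}e^{im\eta}>0 .$$

On $L^2(\mathbb R)$, with $k=-i\partial_x$, let $u=e^{-itk^2}$, $w=\vartheta(k)^{1/2}$ and $g_y=w\delta_y$. Let $\theta_y$ multiply by $e^{i\eta}$ to the left of $y$ and by $1$ to the right of $y$. Finally, set

$$\hat V_\eta=w\,(u^*\theta_xu\,\theta_0^*-1)\,w .$$

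**Theorem.** *Let the model (1) be repulsive, and let $\mu,B$ be any real numbers. In the scaling limit the following statements hold.*

*(a) On every bounded interval, the reduced density matrix of $\rho$ converges in trace norm to that of $\sigma=\lim\sigma_\Lambda$.*

*(b) Let $X_1,\dots,X_m$ be fields $\Psi_\alpha(f)$ or $\Psi^+_\alpha(f)$, with arbitrary spins and compactly supported $f\in L^2$. For all real $t_1,\dots,t_m$,*

$$\lim\rho\big(X_1(t_1)\cdots X_m(t_m)\big)=\lim_{\ell\to\infty}\sigma_\Lambda\big(X_1(t_1)\cdots X_m(t_m)\big).$$

*On the right, time evolution is generated by $K_\Lambda$. Both limits exist.*

*(c) If $j\Delta\to x$, then $\Delta^{-1}\rho\big(c^+_{j\alpha}(t)c_{0\alpha}\big)$ converges to*

$$G^-_\alpha(x,t)=p_\alpha e^{-it\mu_\alpha}\int_{-\pi}^{\pi}\frac{d\eta}{2\pi}F(\eta)\Big\{\det\big(1+\hat V_\eta+|u^*g_x\rangle\langle g_0|\big)-\det\big(1+\hat V_\eta\big)\Big\}. \tag{6}$$

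Formula (6) is the representation of [3] in operator form (see Section 7). The new statement is that it is the limit of every repulsive lattice model. The theorem covers the gas phase $\beta<0$ considered in [1, 2], as well as the degenerate regime $\beta>0$.

The order of limits matters. Asymptotic formulae for the impenetrable gas apply to the lattice models when $\Delta\to0$ is taken before $x,t\to\infty$. We do not prove a rate of convergence or uniformity in $x$ and $t$. For the particle Green function $G^+$ we claim only the smeared convergence (b).

## 4. Binding and the extended Hubbard model

Suppose that $H$ has a negative expectation value in some state of finitely many electrons. We may take this state to have finite support and fixed particle number. A product of well-separated translates then gives $-\ln Z\le-cL\Delta^{-2}$ for small $\Delta$.

Since $H\ge-CN$ and the entropy is at most $L\ln4$, the number of electrons *per site* stays bounded away from zero. A fixed scaled interval then contains of order $1/\Delta$ electrons with non-vanishing probability, and (a) is false.

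Now take any model (1) and consider the family $H+s\sum_j\Pi_j$. Let $s_c$ be the smallest $s$ for which this operator is non-negative. By (3), **the theorem holds for $s>s_c$, and universality fails for $s<s_c$.** Only the threshold itself is left undecided.

As an example, take

$$H=H_{\rm kin}+U\sum_jn_{j\uparrow}n_{j\downarrow}+W\sum_jn_jn_{j+1}.$$

Write $H$ as a sum over bonds, sharing each on-site term equally between two bonds. Put $a_1=2+W$ and $a_2=2+U/2$. A bond term is non-negative on states with at most one electron. On two-electron states its eigenvalues are $a_1$, $a_2$ and those of

$$\begin{pmatrix}a_1&-2\\-2&a_2\end{pmatrix}. \tag{7}$$

Its lowest three-electron eigenvalue is $2a_1+a_2-4$, and its four-electron eigenvalue is twice that. All these numbers are positive if (7) is positive definite. Hence the model is repulsive if

$$U>-4,\qquad(U+4)(W+2)>8. \tag{8}$$

Conversely, consider a singlet of total momentum zero whose relative wave function is $\phi_0$ at the origin and $\phi_1$ elsewhere. Its energy per site is $2(a_1\phi_1^2-4\phi_0\phi_1+a_2\phi_0^2)$. Outside the closure of (8) this can be made negative, and slowly varying cutoffs turn it into a normalizable state of negative energy.

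The boundary of (8) is the known two-body pairing threshold [11]. The theorem shows that it is also the boundary of the universality class. Power counting [2] asks only that the coefficient $U+2W$ of the continuum contact term be positive. This is not sufficient, as the example $U=8$, $W=-2$ shows.

## 5. Outline of the derivation

The proof has four steps.

1. We show that the state of the impenetrable gas satisfies a law of large numbers, and that its dynamics is approximately local (Sections 6 and 7).
2. We bound the relative entropy between any limit of the lattice states and $\sigma_I$, uniformly in $I$. This proves (a) (Section 8).
3. We show that the mean energy needed to add an electron in an empty region converges (Section 9).
4. A variational formula bounds the lattice spectral function from one side. Step 3 and a sum rule force equality, which gives (b) and (c) (Section 10).

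Step 2 follows the idea behind Araki's uniqueness theorem in one dimension [12]. The variational formula in step 4 goes back to Pusz, Woronowicz and Kosaki [13]. Our use of it is modelled on Petz's analysis of equality in the monotonicity of relative entropy [14].

We use the standard properties of entropy [15]: the Gibbs variational principle, subadditivity, and the monotonicity and lower semicontinuity of relative entropy. For trace ideals and determinants see [16]. We write $\Gamma(v)=\bigoplus_Nv^{\otimes N}$, and $\|\cdot\|_2$ for the Hilbert-Schmidt norm. For a state $\rho$ we set

$$\|X\|_\rho^2=\rho(X^*X+XX^*).$$

## 6. Impenetrable electrons

Restrict a wave function to $x_1<\dots<x_N$, and extend it antisymmetrically in the coordinates alone. This gives the familiar separation of charge and spin [17, 3]. The $N$-electron space becomes $\bigwedge^NL^2(I)\otimes(\mathbb C^2)^{\otimes N}$, where the $i$-th spin belongs to the $i$-th electron from the left.

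In this representation $Q_I$ is the second quantization of the Neumann Laplacian $h_I$. The state $\sigma_I$ is the product of a free spinless state $\sigma^0_I$, with one-particle density $\vartheta(\sqrt{h_I})$, and independent spins with probabilities $p_\alpha$. The field is

$$\Psi_\alpha^+(x)=\sum_m\psi^+(x)\,\mathbf 1[N_{<x}=m]\otimes\mathsf I_m. \tag{9}$$

Here $\psi$ is the spinless field, and $\mathsf I_m$ inserts a spin $\alpha$ after the $m$-th spin.

The Neumann and Dirichlet spectra of an interval differ only by the zero mode. The corresponding partition functions therefore satisfy

$$Z_I/Z_I^D=1+e^\beta. \tag{10}$$

The kernels of $\vartheta(\sqrt{h_\Lambda})$ and of its square root $w_\Lambda$ are sums over mirror images of Schwartz functions. They and their derivatives decay faster than any power of $|x-y|$, uniformly in $\ell\ge1$. Far from the walls they approach the kernels on the line.

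**Lemma 1.** *On every bounded interval, $\sigma_\Lambda$ converges in trace norm to a translation-invariant state $\sigma$. Let $O$ be a hermitian, number-conserving local operator, and let $\bar O$ be the mean of its translates by integers $|y|\le\ell/2$. Then $\sigma_\Lambda\big((\bar O-\sigma(O))^2\big)\to0$.*

*Proof.* Restrict the one-particle density to a fixed interval $J$. It converges weakly and its trace converges, so it converges in trace norm. The same holds on $(J+y)\cup(J+y')$ when $|y|,|y'|\le\ell/2$ and $|y-y'|\to\infty$. In that case the limit is a direct sum.

The corresponding quasi-free states also converge in trace norm. Indeed, the expected number of particles outside a suitable finite set of modes is uniformly small, and Wick's theorem applies within that set.

Two disjoint translates of $O$ act on disjoint sets of spins. Averaging over the spins leaves a product of two spinless observables, whose expectation factorizes in the limit. Averaging over $y$ and $y'$ proves the claim. ∎

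## 7. Determinant representation and locality

Let $u_\Lambda=e^{-ith_\Lambda}$. For $R\le\ell$, let $u_R$ be the Neumann evolution on $[-R,R]$, extended by the identity outside. As $R,\ell\to\infty$, both converge strongly to $u$, locally uniformly in $t$, because $C_c^\infty$ is a core for $k^2$.

**Lemma 2.** *Let $\theta,\theta'$ be functions of modulus at most one, both equal to $e^{i\eta}$ far to the left and to $1$ far to the right. Let*

$$v=(u_1^*\theta u_1)(u_2^*\theta'u_2)^*,\qquad u_1,u_2\in\{u_\Lambda,u_R,1\}.$$

*If $\ell\ge R\to\infty$ and $t$ converges, then $w_\Lambda(v-1)w_\Lambda$ converges in Hilbert-Schmidt norm, and its trace converges. Consequently*

$$\sigma_\Lambda^0(\Gamma(v))=\det\big(1+w_\Lambda(v-1)w_\Lambda\big)$$

*converges. The limits are obtained by replacing $w_\Lambda$ by $w$, and both $u_\Lambda$ and $u_R$ by $u$.*

*Proof.* Put $g=w_\Lambda\delta_y$. For a Neumann evolution $\phi_t$, the norm $\|\phi_t'\|$ is conserved, and

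$$\big|\partial_t\|(x-y)\phi_t\|^2\big|\le4\|(x-y)\phi_t\|\,\|\phi_t'\|.$$

Hence $\|(x-y)u_ig\|\le\|(x-y)g\|+2|t|\,\|g'\|\le C$.

The functions $1-\theta$ and $1-\theta'$ are supported on a left half-line. For large positive $y$, the norm of $u_ig$ on that half-line is at most $C/y$. Expanding $v$ in $1-\theta$ and $1-\theta'$ gives

$$\|(v-1)g\|\le\frac C{1+|y|},\qquad|\langle g,(v-1)g\rangle|\le\frac C{1+y^2}.$$

For large negative $y$, multiply $\theta$ and $\theta'$ by $e^{-i\eta}$. This leaves $v$ unchanged and gives the same bounds.

The operator in question has columns $w_\Lambda(v-1)g$ and trace $\int\langle g,(v-1)g\rangle\,dy$. Both integrands converge for fixed $y$, so dominated convergence applies. Finally, $\det(1+X)=\det_2(1+X)e^{{\rm tr}X}$, and $\det_2$ is continuous in Hilbert-Schmidt norm. ∎

Call an operator *elementary* if it has the form

$$A=\Psi^+_\alpha(f)\,\Gamma(\chi), \tag{11}$$

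where $f$ and $1-\chi$ belong to $C_c^\infty$, $0\le\chi\le1$, and $\chi=0$ on an open interval containing ${\rm supp}f$. Such an operator creates an electron only in an empty region. Let $A^\Lambda(t)$ and $A^R(t)$ be its evolutions under $K_\Lambda$ and $K_{[-R,R]}$. The second is a local operator.

**Lemma 3.** *As $\ell\ge R\to\infty$, $\|A^\Lambda(t)-A^R(t)\|_{\sigma_\Lambda}\to0$, locally uniformly in $t$.*

*Proof.* The chemical potentials contribute a common phase, which we drop. Fix $a\in{\rm supp}f$. By (9),

$$A=\sum_m\psi^+(f)\Gamma(\chi)\,\mathbf 1[N_{<a}=m]\otimes\mathsf I_m .$$

The spin averages are

$$\langle\mathsf I_m^*\mathsf I_n\rangle=p_\alpha^{|m-n|},\qquad\langle\mathsf I_n\mathsf I_m^*\rangle=p_\alpha^{|m-n|+1}, \tag{12}$$

because all spins between the two positions must equal $\alpha$. Insert the Fourier representation of $p_\alpha^{|m-n|}$. This is the reduction to anyonic correlators of [3, 18]. It gives

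$$\|A^\Lambda(t)-A^R(t)\|^2_{\sigma_\Lambda}\le\int\frac{d\eta}{2\pi}F(\eta)\,\big\|\psi^+(u_\Lambda^*f)\Gamma(u_\Lambda^*\theta u_\Lambda)-\psi^+(u_R^*f)\Gamma(u_R^*\theta u_R)\big\|^2_{\sigma^0_\Lambda},$$

with $\theta=\chi\theta_a$.

The two creation operators differ by $o(1)$ in operator norm. It remains to estimate $\psi^+(\phi)Y$, where $\|\phi\|=\|f\|$ and $Y$ is the difference of the two $\Gamma$'s. The free Gibbs state satisfies

$$\psi(\phi)(\sigma^0_\Lambda)^{1/2}=(\sigma^0_\Lambda)^{1/2}\psi\big(e^{(\beta-h_\Lambda)/2}\phi\big).$$

Hence $\|\psi^+(\phi)Y\|_{\sigma^0_\Lambda}\le C\|Y\|_{\sigma^0_\Lambda}$.

Each of $\sigma^0_\Lambda(Y^*Y)$ and $\sigma^0_\Lambda(YY^*)$ is a sum of four determinants with signs $+,-,-,+$. By Lemma 2 the four have a common limit. Dominated convergence in $\eta$ completes the proof. ∎

The same computation gives the Green function. By (9) and (12),

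$$\sigma_\Lambda\big(\Psi_\alpha^+(x,t)\Psi_\alpha(0)\big)=p_\alpha e^{-it\mu_\alpha}\int\frac{d\eta}{2\pi}F(\eta)\,\sigma^0_\Lambda\big(\psi^+(u_\Lambda^*\delta_x)\,\Gamma(u_\Lambda^*\theta_xu_\Lambda\theta_0^*)\,\psi(\delta_0)\big).$$

Now use $\psi^+(\phi)\Gamma(v)\psi(\phi')=\partial_s\Gamma(v+s|\phi\rangle\langle\phi'|)\big|_{s=0}$. The determinant is affine in $s$, so Lemma 2 shows that this expression converges to (6).

To compare with [3], write $\theta_0=e^{i\eta/2}(\cos\frac\eta2-i\sin\frac\eta2\,{\rm sgn})$. In momentum space, ${\rm sgn}$ is a Hilbert transform. Set

$$\tau(k)=\frac i2(tk^2-kx),\qquad E(k)={\rm p.v.}\!\int\frac{e^{-2\tau(q)}\,dq}{\pi(q-k)}.$$

Then $e^{-\tau}\hat V_\eta e^{\tau}$ has the smooth, rapidly decaying kernel

$$\frac{\sqrt{\vartheta(k)\vartheta(q)}}{2\pi(k-q)}\Big\{(1-\cos\eta)\,e^{\tau(k)+\tau(q)}\big(E(k)-E(q)\big)-2\sin\eta\,\sinh\big(\tau(k)-\tau(q)\big)\Big\}.$$

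In particular, $\hat V_\eta$ is trace class. This is the kernel of [3], in the form given in Section 7 of [2].

## 8. The static limit

### Compactness

We have $\rho(K)-S(\rho)=-\ln Z\le0$. Apply (5) to half of $H$, and bound the entropy by the Gibbs principle for free lattice fermions. Since $b\Delta^{-2}=o(L\Delta)$, we obtain

$$\Delta^{-2}\rho(H)+\Delta^{-2}\rho(H_{\rm ref})+\rho(N)\le CL\Delta. \tag{13}$$

Let $\rho_I$ be the reduced state of the cells inside $I$. The cells cut by the endpoints are occupied with probability $O(\Delta)$ and can be ignored. Let $T_I$ be $\Delta^{-2}$ times the part of $H_{\rm kin}$ inside $I$. Translation invariance gives $\rho(T_I)\le C|I|$.

The one-particle eigenvalues of $T_I$ are at least $4m^2/|I|^2$, $m=0,1,\dots$. They converge, together with their eigenfunctions, to those of $h_I$. It follows that $\rho(N_I^3)$ is bounded and that the $\rho_I$ are precompact in trace norm. Along a subsequence they converge, for all $I$, to the restrictions $\omega_I$ of a translation-invariant state $\omega$. Each $\omega_I$ commutes with $N_I$.

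For $a>0$, the states $\gamma_a=e^{-aT_I}/{\rm tr}\,e^{-aT_I}$ also converge in trace norm. We have

$$S(\rho_I)=a\rho(T_I)+\ln{\rm tr}\,e^{-aT_I}-S(\rho_I\|\gamma_a).$$

Lower semicontinuity of relative entropy gives $\limsup S(\rho_I)\le S(\omega_I)+aC|I|$. Let $a\to0$ and apply subadditivity to translates of $I$. The leftover piece of the ring has bounded entropy, so

$$\limsup\frac{S(\rho)}{L\Delta}\le\frac{S(\omega_I)}{|I|}. \tag{14}$$

### An upper bound on the free energy

Call an $N$-electron wave function $\phi$ *regular* if it is smooth, has compact support, and vanishes near all coincidences. For small $\Delta$, every $V_j$ annihilates its lattice sample $\phi_\Delta$. Therefore

$$\Delta^{-2}H\phi_\Delta\to-\sum_i\partial_i^2\phi\quad\text{in }L^2. \tag{15}$$

Regular functions are dense in the form domain of $Q_{\mathbb R}$. Those supported in the interior of $I$ are dense in the Dirichlet form domain on $I$.

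The Dirichlet free energy can thus be approximated by finite mixtures of regular functions. Sample such a mixture and repeat it in disjoint translates of $I$. The Gibbs principle gives

$$\limsup\frac{-\ln Z}{L\Delta}\le-\frac{\ln Z_I^D}{|I|}. \tag{16}$$

### A lower bound on the energy

We claim that

$$\liminf\frac{\Delta^{-2}\rho(H)}{L\Delta}\ge\frac{\omega(Q_I)}{|I|}. \tag{17}$$

First consider vectors $\zeta_\Delta$ on the infinite chain, supported in a fixed bounded interval and converging to $\zeta$. We show that

$$\liminf\Delta^{-2}\langle\zeta_\Delta,H\zeta_\Delta\rangle\ge Q_{\mathbb R}(\zeta). \tag{18}$$

By Fatou's lemma we may fix $N$, and we may assume that the energies are bounded. By (2), the difference quotients of $\zeta_\Delta$ are bounded, so $\zeta\in H^1$. Also by (2), the weight of $\zeta_\Delta$ on $j_1=j_2$ is $O(\Delta^2)$.

Summing differences outward from this diagonal shows that the weight on $|j_1-j_2|\le m$ is at most $C(m+m^2)\Delta^2$. Hence $\int_{|x_1-x_2|<\delta}|\zeta|^2\le C\delta^2$. Thus $\zeta$ has zero trace on the diagonals and belongs to the form domain.

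For regular $\phi$, positivity of $H$ gives

$$\langle\zeta_\Delta,H\zeta_\Delta\rangle\ge2\,{\rm Re}\langle H\phi_\Delta,\zeta_\Delta\rangle-\langle\phi_\Delta,H\phi_\Delta\rangle.$$

Use (15), and then let $\phi\to\zeta$ in $H^1$. This proves (18). It extends to density matrices converging in trace norm: their square roots converge in Hilbert-Schmidt norm, and we apply (18) to each column.

We next cut the ring by an IMS localization [19]. Let $0\le\varphi\le1$ equal $1$ on $[-\delta,\delta]$, vanish outside $[-2\delta,2\delta]$, and have Lipschitz constant $1/\delta$. Define the multiplication operators

$$\Theta=\frac\pi2\max_i\varphi(x_i),\qquad M^0=\cos\Theta,\qquad M^1=\sin\Theta,$$

with $\Theta=0$ on the vacuum. Place translates $\Theta_n$ around the ring at spacing $d\gg\delta$, rounded to the lattice. One interval between cuts may be longer. For a string $\mathbf a$ of zeros and ones, put $M_{\mathbf a}=\prod_nM_n^{a_n}$. Then $\sum_{\mathbf a}M_{\mathbf a}^2=1$.

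Between occupation configurations $s$ and $s'$, the operator $\sum_{\mathbf a}M_{\mathbf a}HM_{\mathbf a}-H$ has the matrix element

$$H_{ss'}\Big(\prod_n\cos\big(\Theta_n(s)-\Theta_n(s')\big)-1\Big).$$

A local term of $H$ contributes at most $C\Delta^2/\delta^2$, and only if its sites are occupied and lie near a cut. By (13), the error in $\Delta^{-2}\rho(H)$ is at most $C/\delta$ per cut.

In $M_{\mathbf a}\rho M_{\mathbf a}$ there is no electron within $\delta$ of a cut with $a_n=0$. The energy is therefore a sum over the segments between such cuts. Each summand is non-negative by (2). If there is no such cut, we use (5).

Keep only the segments of length $d$, and sum over $\mathbf a$. Let $M$ be the product of the operators $M^0$ at $0$ and at $d$. Let $\omega'$ be the restriction of $M\omega M$ to $[0,d]$. By (18),

$$d\,\liminf\frac{\Delta^{-2}\rho(H)}{L\Delta}\ge{\rm tr}(\omega'Q_{\mathbb R})-\frac C\delta .$$

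The interval $[2\delta,d-2\delta]$ contains at least $(d-4\delta)/|I|-1$ disjoint translates $I'$ of $I$. The form $Q_{\mathbb R}$ dominates the sum of the $Q_{I'}$, and $M$ commutes with each of them. Since $\omega(1-M^2)\le C\delta$, each translate contributes at least

$$\omega\big(\min(Q_I,q)\big)-Cq\delta$$

for every $q>0$. Let $d\to\infty$, then $\delta\to0$, then $q\to\infty$. This proves (17).

### Identification of the state

The spin densities converge because $\rho(N_I^3)$ is bounded. Combining (14), (16), (17) and (10), we find

$$S(\omega_I\|\sigma_I)=\omega(K_I)-S(\omega_I)+\ln Z_I\le\ln(1+e^\beta). \tag{19}$$

The bound is independent of the length of $I$.

Take $I=\Lambda$ and $O$ as in Lemma 1. Let $P$ project onto $|\bar O-\sigma(O)|>\epsilon$. Monotonicity of relative entropy gives

$$\omega(P)\ln\frac1{\sigma_\Lambda(P)}\le\ln(1+e^\beta)+\ln2.$$

By Lemma 1, $\sigma_\Lambda(P)\to0$, and hence $\omega(P)\to0$. Translation invariance gives $\omega(O)=\omega(\bar O)$, so $\omega(O)=\sigma(O)$. Every subsequential limit therefore equals $\sigma$, which proves (a).

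The projection onto step functions tends strongly to the identity. Thus (a) also gives, for local operators,

$$\rho(Y_1\cdots Y_m)\to\sigma(Y_1\cdots Y_m). \tag{20}$$

## 9. The energy of an added electron

**Lemma 4.** *Let $A$ be elementary. Then $\rho(A^*[K,A])$ and $\sigma_\Lambda(A^*[K_\Lambda,A])$ both converge to*

$$\mathcal E=\big(\|f'\|^2-\mu_\alpha\|f\|^2\big)\,\sigma\big(\Gamma(\chi)^2\big)+\|f\|^2\sigma(\Omega),\qquad\Omega=\sum_i\chi'(x_i)^2\prod_{l\ne i}\chi(x_l)^2.$$

*Moreover, $\|[K_\Lambda,A]\sigma_\Lambda^{1/2}\|_2$ is bounded uniformly in $\ell$.*

*Proof.* Write $\Gamma=\Gamma(\chi)$, and let $J$ be a bounded interval containing a neighbourhood of ${\rm supp}(1-\chi)$. On the lattice, $f$ and $\chi$ are replaced by their cell averages.

For small $\Delta$, the new electron lies beyond the interaction range of all others. Hence $[V_j,\Psi_\alpha^+(f)]\Gamma=0$. Also $\Psi_\alpha(f)\Gamma=0$. Using these identities and $[\rho,K]=0$, we get

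$$\rho(A^*[K,A])=\langle f,(\Delta^{-2}\varepsilon-\mu_\alpha)f\rangle\,\rho(\Gamma^2)+\tfrac12\|f\|^2\rho\big([\Gamma,[K,\Gamma]]\big). \tag{21}$$

The first term converges as claimed. The double commutator has matrix elements $-(\Gamma(s)-\Gamma(s'))^2K_{ss'}$.

A local term changes $\Gamma$ by $O(\Delta)$. The interactions therefore contribute at most $C\sum_{j\Delta\in J}\rho(\Pi_j)$. This is $O(\Delta^2)$ by (4) and (13).

The hopping contributes to half the double commutator the expectation

$$-\frac1{2\Delta^2}\sum_{j,l,\alpha'}\varepsilon_{j-l}(\chi_j-\chi_l)^2\,\rho\big(c^+_{j\alpha'}\Gamma^2c_{l\alpha'}\big).$$

By (13) and the Schwarz inequality, replacing $c_l$ by $c_j$ costs $O(\Delta)$. Since $-\frac12\sum_mm^2\varepsilon_m=1$, what remains is $\rho(\Omega)+o(1)$. This tends to $\sigma(\Omega)$ by (a), because $\Omega\le CN_J$ and $\rho(N_J^3)$ is bounded.

In a large box, $A$ and $\Gamma$ preserve the conditions at the walls and at coincidences. Formula (21) holds with $-\partial_x^2$ in place of $\Delta^{-2}\varepsilon$, and half the double commutator equals $\Omega$. This gives the same limit.

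Finally,

$$[K_\Lambda,A]=\Psi_\alpha^+(-f''-\mu_\alpha f)\,\Gamma+\Psi^+_\alpha(f)[K_\Lambda,\Gamma],$$

and pointwise

$$|[K_\Lambda,\Gamma]\phi|^2\le CN_J\sum_{x_i\in J}\big(|\phi|^2+|\partial_i\phi|^2\big).$$

The thermal average of the right side is a spinless quantity. It is uniformly bounded by Wick's theorem and the kernel bounds of Section 6. ∎

## 10. The dynamical limit

We compare two families of systems: the lattice models in the scaling limit, and the impenetrable boxes as $\ell\to\infty$. Both satisfy (20).

Let $\mathcal H$ be the completion of the local operators in $\|\cdot\|_\sigma$. For a family $X$, write $X\to\xi\in\mathcal H$ if, for every local $Y$, the state norm of $X-Y$ tends to $\|\xi-Y\|_\sigma$. By (20), it suffices to make this norm asymptotically small for local $Y$ approaching $\xi$. This convergence is linear and passes to the forms $\rho(X^*X')$ and $\rho(X'X^*)$.

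In either family let $\mathcal LX=[K,X]$. In an eigenbasis of $K$, with energies $E_a$, define

$$m_A(d\nu)=\sum_{a,b}\rho_b|A_{ab}|^2\,\delta(\nu-E_a+E_b)\,d\nu.$$

Since $\rho_a=\rho_be^{-(E_a-E_b)}$, we have

$$\|g(\mathcal L)A\|_\rho^2=\int|g(\nu)|^2(1+e^{-\nu})\,m_A(d\nu). \tag{22}$$

### The boxes

Let $A$ be elementary. Lemma 3 shows that $A^R(t)$ converges in $\mathcal H$, locally uniformly in $t$, to a continuous function $\xi(t)$. It also shows that $A^\Lambda(t)\to\xi(t)$.

By Lévy's continuity theorem, the measures $(1+e^{-\nu})m_A$ converge weakly and are tight. A bounded continuous $g$ can be approximated on compact sets by uniformly bounded trigonometric polynomials. Hence $g(\mathcal L)A\to\xi_g$ for some $\xi_g\in\mathcal H$.

Let $m$ be the weak limit of the measures $m_A$. Lemma 4 bounds their second moments, so

$$\int\nu\,m(d\nu)=\mathcal E. \tag{23}$$

### The lattice

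Put

$$\varphi_\lambda(\nu)=\frac1{1+e^{\nu-\lambda}},\qquad\Phi_\Delta(\lambda)=\int\varphi_\lambda\,dm_A,\qquad\Phi(\lambda)=\int\varphi_\lambda\,dm,$$

where $m_A$ now refers to the lattice. The quadratic form $q_\lambda(X)=\rho(X^*X)+e^\lambda\rho(XX^*)$ is equivalent to $\|X\|_\rho^2$. Completing the square in each matrix element gives

$$\rho\big((A-Y)^*(A-Y)\big)+e^\lambda\rho(YY^*)=\Phi_\Delta(\lambda)+q_\lambda\big(Y-(1-\varphi_\lambda(\mathcal L))A\big). \tag{24}$$

The same identity holds in the boxes. For local $Y$ the left side is a static expectation value, and so has the same limit in both families. Therefore

$$\Phi_\Delta(\lambda)+q_\lambda\big(Y-(1-\varphi_\lambda(\mathcal L))A\big)\longrightarrow\Phi(\lambda)+q_\lambda\big(Y-\xi_{1-\varphi_\lambda}\big). \tag{25}$$

Letting $Y$ approach $\xi_{1-\varphi_\lambda}$, we obtain

$$\limsup\Phi_\Delta(\lambda)\le\Phi(\lambda). \tag{26}$$

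We now show that equality holds. Set

$$D_\Delta(\lambda)=\int\big(\varphi_\lambda(0)-\varphi_\lambda(\nu)\big)\,m_A(d\nu),$$

and define $D$ in the same way from $m$. The total masses converge by (20), so (26) gives $\liminf D_\Delta\ge D$.

Since $\int(\varphi_\lambda(0)-\varphi_\lambda(\nu))\,d\lambda=\nu$, Lemma 4 and (23) give the sum rule

$$\int D_\Delta\,d\lambda=\rho(A^*[K,A])\longrightarrow\mathcal E=\int D\,d\lambda. \tag{27}$$

The function $\varphi_\lambda$ is concave in the variable $e^{-\nu}$. Its tangent at $\nu=0$, together with $\int e^{-\nu}dm_A=\rho(AA^*)\le\|f\|^2$, yields

$$D_\Delta(\lambda)\ge-\|f\|^2\frac{e^\lambda}{(1+e^\lambda)^2}.$$

Dominated convergence now gives $\int(D-D_\Delta)_+\,d\lambda\to0$. By (27), $D_\Delta\to D$ in $L^1$. These functions are uniformly Lipschitz, so the convergence is pointwise.

Thus $\Phi_\Delta\to\Phi$. Inserting this into (25) shows that $\varphi_\lambda(\mathcal L)A\to\xi_{\varphi_\lambda}$ on the lattice as well.

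The closed span of $1$ and the $\varphi_\lambda$ in $C[-\infty,\infty]$ contains all their $\lambda$-derivatives, and hence all polynomials in $\varphi_0$. By the Weierstrass theorem it is the whole space. By (22), therefore, $g(\mathcal L)A\to\xi_g$ on the lattice for every $g\in C[-\infty,\infty]$.

In particular, the lattice measures $(1+e^{-\nu})m_A$ have the same limit as those of the boxes. This limit has no mass at $\pm\infty$, so they are tight. The convergence then extends to $g(\nu)=e^{it\nu}$:

$$A(t)\to\xi(t)\quad\text{in both families.} \tag{28}$$

### From elementary operators to fields

Take consecutive open intervals $J_n$ of length $\delta$, and let $J_n'$ be their concentric triples. For each $\delta$, any compactly supported $f\in L^2$ can be approximated arbitrarily well by a finite sum $\sum_nf_n$, with $f_n\in C_c^\infty(J_n)$ and $\sum_n\|f_n\|^2\le\|f\|^2$.

Choose $\chi_n$ equal to $0$ on $J_n$ and to $1$ outside $J_n'$. Put

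$$A_n=\Psi^+_\alpha(f_n)\Gamma(\chi_n),\qquad R_n=\Psi_\alpha^+(f_n)-A_n.$$

Odd operators localized in disjoint intervals anticommute. Within each residue class of $n$ modulo $3$, the anticommutator of a sum with its adjoint therefore has only diagonal terms. Moreover,

$$\{A_n,A_n^*\}\le2\|f_n\|^2,\qquad\{R_n,R_n^*\}\le2\|f_n\|^2N_{J_n'}.$$

It follows that

$$\Big\|\sum_nA_n\Big\|\le5\|f\|,\qquad\Big\|\sum_nR_n\Big\|_\sigma\le C\sqrt\delta\,\|f\|. \tag{29}$$

Time evolution and taking adjoints preserve the state norm in each system. By (28) and (29), every evolved field $X(t)$ converges to the same element of $\mathcal H$ in both families, and its spectral measures are tight. Its local approximants, $\sum_nA_n^R(t)$ or the adjoint, have operator norm at most $5\|f\|$.

### Products

Let $X$ be an evolved field, and put $X_a=e^{-a\mathcal L^2}X$. By tightness, $\|X-X_a\|_\rho\le\epsilon$ eventually if $a>0$ is small enough. We have

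$$X_a\rho^{1/2}=\rho^{1/2}\,e^{\mathcal L/2-a\mathcal L^2}X.$$

The last factor is a time average of $X$ with an integrable weight, so its norm is at most $C_a\|X\|$. For every bounded operator $Y$, therefore,

$$\|YX\rho^{1/2}\|_2\le C_\epsilon\|Y\rho^{1/2}\|_2+\epsilon\|Y\|. \tag{30}$$

The same argument applies in the boxes.

Absorb the times into the $X_i$, and let $Y_i$ be their bounded local approximants. Write

$$X_1\cdots X_m-Y_1\cdots Y_m=\sum_iY_1\cdots Y_{i-1}(X_i-Y_i)X_{i+1}\cdots X_m.$$

Repeated use of (30) makes the expectation of each summand asymptotically as small as we wish, in both families. By (20), the expectations of $Y_1\cdots Y_m$ have a common limit. This proves (b).

Finally, (13) and translation invariance give

$$\big\|\Delta^{-1/2}(c_{j\alpha}-c_{l\alpha})\rho^{1/2}\big\|_2\le C|j-l|\Delta.$$

Replacing each of the two point fields in (c) by its average over an interval of length $\delta$ thus changes the Green function by $O(\delta+\Delta)$. In the boxes the change is $O(\delta)$, because the kinetic energy density is uniformly bounded. Part (b) and the formula derived in Section 7 now give (c). ∎

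## References

[1] F. Göhmann and V. E. Korepin, Phys. Lett. A **260**, 516 (1999).

[2] F. Göhmann, *Universal correlations of one-dimensional electrons at low density*, arXiv:cond-mat/0007327.

[3] A. G. Izergin and A. G. Pronko, Phys. Lett. A **236**, 445 (1997); Nucl. Phys. B **520**, 594 (1998).

[4] F. Göhmann, A. G. Izergin, V. E. Korepin and A. G. Pronko, Int. J. Mod. Phys. B **12**, 2409 (1998); F. Göhmann, A. R. Its and V. E. Korepin, Phys. Lett. A **249**, 117 (1998).

[5] V. V. Cheianov and M. B. Zvonarev, Phys. Rev. Lett. **92**, 176401 (2004).

[6] G. A. Fiete, Rev. Mod. Phys. **79**, 801 (2007).

[7] O. I. Pâţu, arXiv:1910.10042.

[8] F. Göhmann, K. K. Kozlowski and M. D. Minin, arXiv:2608.16727.

[9] W. Liu, Y. Zhang, Z. Wang and Z. Qiao, arXiv:2612.26354.

[10] J. Agerskov, R. Reuvers and J. P. Solovej, arXiv:2203.17183 and arXiv:2509.00536.

[11] P. E. Kornilovitch, Ann. Phys. **460**, 169574 (2024).

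[12] H. Araki, Commun. Math. Phys. **44**, 1 (1975).

[13] W. Pusz and S. L. Woronowicz, Rep. Math. Phys. **8**, 159 (1975); H. Kosaki, J. Operator Theory **16**, 335 (1986).

[14] D. Petz, Commun. Math. Phys. **105**, 123 (1986).

[15] M. Ohya and D. Petz, *Quantum Entropy and Its Use*, Springer (1993).

[16] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society (2005).

[17] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

[18] O. Gamayun, E. Quinn, K. Bidzhiev and M. B. Zvonarev, Phys. Rev. A **109**, 012209 (2024).

[19] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators*, Springer (1987).
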